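\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\bl}{\boldsymbol\lambda}

\begin{document}

\begin{center}
{\Large \bf On the Smallest Attainable Error in a Test of the
Lense-Thirring Effect with a Mars Orbiter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{40pt}

We determine the smallest error with which {\it any} method of analysis
can extract the Lense-Thirring effect from a frozen orbit, when the
zonal gravity field must be found from the same data. In linearized
orbit theory, the part of the effect that no zonal field can imitate is
periodic, and we compute its size exactly. For the Mars Global Surveyor,
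with the orbit taken as circular, it is 4.2 micrometres RMS. With
systematic orbit errors of 15 cm, the worst-case error of every method
is then at least $3.5\times10^4$ times the effect, and this limit is
approached by long missions. The earlier estimate of \cite{spi} was 30
to 48 times the effect. A change of $3.3\times10^{-11}$ in one gravity
coefficient already gives a nearly optimal imitation. As a consequence,
six years of Doppler data with nominal white noise and no systematic
error would still leave an uncertainty above 130\%.

\section{Frame-Dragging from an Orbiter That Also Maps the Gravity
Field: Introduction}

Let $\mu$ be the strength of frame-dragging, equal to 1 in general
relativity and to 0 in Newtonian theory. From the orbit overlap
differences of the Mars Global Surveyor (MGS) published in \cite{kono},
Iorio obtained $\mu=1$ with an error of 0.5\% \cite{iorio}. Krogh
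objected that these differences do not measure a cumulative precession
\cite{krogh}. Sindoni, Paris and Ialongo \cite{spi} propagated several
model uncertainties into the nodal rate and found an error of 3026\% to
4811\%. In his reply \cite{reply}, Iorio computed an even larger
propagated drift, argued that no such drift appears in the data, and
gave $\mu=1.03\pm0.41$ at 95\% confidence.

A nodal error budget cannot close this dispute. It concerns one
observable, so a better use of the data might escape it. Moreover, the
formal errors of the gravity coefficients come from solutions fitted to
MGS tracking without solving for $\mu$, so they are not independent
information about the field. The possibility that a gravity model
absorbs the Lense-Thirring effect has been debated for GRACE in terms of
secular rates \cite{ciupav,imprint}. A dedicated Mars mission has also
been studied through its nodal rates \cite{mission}. We know of no
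earlier determination of how much of the {\it whole} perturbation,
secular and periodic, survives a fit of the zonal field.

Below we obtain: (a) the exact limit on the error for one or several
frozen orbits in any zonal reference field; (b) its value for circular
orbits, and for MGS in particular; (c) explicit imitations of
frame-dragging by a single harmonic. These last give bounds that allow
for prior knowledge of the field and for purely random noise.

The tools are classical: conservation of axial angular momentum,
harmonic approximation of Runge type, known in geodesy through Krarup
\cite{krarup}, and the two-point argument of optimal recovery \cite{mr}.

\section{Error Analysis for an Arbitrary Method of Estimation}

\subsection{Uncertainties in the zonal field as a whole}

Let $\bk$ be the unit vector along the spin $S$ of Mars. We use
cylindrical coordinates $(\rho,\varphi,z)$ about $\bk$, and write $r$
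for the radius and $\beta$ for the latitude. The Lense-Thirring
acceleration is $\mu\bF$, where \cite{iers}
\begin{equation}
\bF=\frac{\kappa}{r^3}\,\dot\br\times
\Bigl(\bk-\frac{3z\,\br}{r^2}\Bigr),\qquad \kappa=\frac{2GS}{c^2}.
\label{F}
\end{equation}

The reference orbit solves $\ddot\br=\nabla U$, where $U$ is a static
axisymmetric potential, treated exactly. Its constant
$h=\rho^2\dot\varphi$ is assumed nonzero. We call the orbit {\it frozen}
if $\rho(t)$ and $z(t)$ are even and have period $T_0$, and if for
$0\le t\le T_0/2$ they run once along an arc $\Gamma$ that is a $C^1$
graph of $r$ over a closed interval of latitudes not containing a pole.
Thus the altitude is a function of latitude. Inclined nonpolar Keplerian
orbits have this property if they are circular or have their pericentre
at an extreme latitude. It is also the design condition of the MGS
mapping orbit \cite{plan}.

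The unknown correction $V$ to the potential is any finite combination of
the zonal harmonics
\[
V_l=r^{-l-1}P_l(\sin\beta),\qquad l\ge l_0 .
\]
Here $l_0\ge0$ is arbitrary, so $GM$ and any finite number of low
harmonics may be regarded as perfectly known. As usual in orbit
determination, we linearize. The displacement $\bx$ from the reference
orbit obeys
\begin{equation}
\ddot\bx-H\bx=\mu\bF+\nabla V,
\label{lin}
\end{equation}
where $H$ is the Hessian of $U$, and $H$, $\bF$, $\nabla V$ are
evaluated on the reference orbit. A vector will be called periodic if
its components along $\be_\rho,\be_\varphi,\bk$ have period $T_0$. In
these components equation (\ref{lin}) has periodic coefficients.

We give the analyst the whole three-dimensional record
$\mathbf y=\bx+\boldsymbol\eta$ over a time $T$ that is a multiple of
$T_0$. Time averages are written $\langle\cdot\rangle$ and RMS values
$\|\cdot\|$. All that is known of the systematic error is that
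$\|\boldsymbol\eta\|\le\varepsilon$. The best accuracy that can be
guaranteed is
\begin{equation}
E=\inf_{\hat\mu}\ \sup\ |\hat\mu(\mathbf y)-\mu| .
\label{E}
\end{equation}
The infimum is over all functions of the data, linear or not. The
supremum is over $\mu$, $V$, the initial conditions and
$\boldsymbol\eta$.

We also allow $N$ frozen orbiters with pairwise disjoint arcs
$\Gamma_j$. They share $\mu$ and $V$, and each has its own period, time
span and error bound $\varepsilon_j$. The index $j$ is omitted when one
orbiter is being considered.\\

{\bf What a zonal field cannot imitate}

The variation of the axial angular momentum is
\begin{equation}
\delta h[\bx]=\bk\cdot(\bx\times\dot\br+\br\times\dot\bx)
=\frac{2h}{\rho}\,\xi_\rho+\rho\,\dot\xi_\varphi-\dot\rho\,\xi_\varphi .
\end{equation}
Differentiating the identity $\bk\cdot(\br\times\nabla U)=0$ in the
direction $\bx$ gives $\bk\cdot(\bx\times\nabla U+\br\times H\bx)=0$.
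Hence, for any $\bx(t)$,
\begin{equation}
\frac{d}{dt}\,\delta h[\bx]=\rho\,\be_\varphi\cdot(\ddot\bx-H\bx).
\label{torque}
\end{equation}
From (\ref{F}),
\begin{equation}
\rho\,\be_\varphi\cdot\bF
=\kappa\Bigl(\frac{3z^2\dot r}{r^4}-\frac{2z\dot z}{r^3}
-\frac{\dot r}{r^2}\Bigr)=\dot q,\qquad q=\frac{\kappa\rho^2}{r^3}.
\label{q}
\end{equation}
Every solution of (\ref{lin}) therefore satisfies
$\delta h[\bx]=\mu q+{\rm const}$, whatever $V$ may be.

For a scalar weight $w(t)$, integration by parts gives
\begin{equation}
\langle w\,\delta h[\bx]\rangle=\langle\bK[w]\cdot\bx\rangle,\qquad
\bK[w]=\frac{2hw}{\rho}\,\be_\rho-(\rho\dot w+2\dot\rho w)\,\be_\varphi ,
\label{adj}
\end{equation}
provided that $w$ vanishes at both ends, or that $w$ and $\bx$ are both
periodic. We define the length
\begin{equation}
D=\sup\Bigl\{\frac{\langle wq\rangle}{\|\bK[w]\|}\ :\
w\ \hbox{periodic},\ \langle w\rangle=0,\ w\ne0\Bigr\}.
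\label{D}
\end{equation}

Since $h\ne0$ and $\rho>0$, the norm $\|\bK[w]\|$ is equivalent to the
Sobolev $H^1$ norm. By the Riesz theorem there is a unique periodic
$w_*$ of zero mean such that
$\langle\bK[w_*]\cdot\bK[w]\rangle=\langle wq\rangle$ for all periodic
$w$ of zero mean. Put $\bx_*=\bK[w_*]$. Then
\begin{equation}
\|\bx_*\|=D,\qquad \langle w_*q\rangle=D^2,\qquad
\delta h[\bx_*]=q+{\rm const}.
\label{star}
\end{equation}
The last relation is a second-order equation for $w_*$ with leading
coefficient $-\rho^2$, so $w_*$ is smooth. The problem is invariant
under $t\to-t$, so $w_*$ is even.

Let $W$ equal $w_*$, except during the first and the last period. There
we use fixed smooth functions of zero integral that join $w_*$ to the
end value 0. By (\ref{adj}), the estimate
\[
\hat\mu=\langle\bK[W]\cdot\mathbf y\rangle\big/\langle Wq\rangle
\]
equals $\mu$ when $\boldsymbol\eta=0$, for every $V$ and all initial
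conditions. Both $\|\bK[W]\|^2$ and $\langle Wq\rangle$ are
$D^2+O(T_0/T)$. For $D>0$ the Cauchy-Schwarz inequality gives
\begin{equation}
E\le\frac{\varepsilon}{D}\,\bigl(1+O(T_0/T)\bigr).
\label{upper}
\end{equation}
We now show that no other observable does better.\\

{\bf Approximation of a force by zonal harmonics}

Let $\Gamma$ now denote the union of the arcs. We claim that every
continuous field on $\Gamma$ with only $\rho$ and $z$ components is a
uniform limit of admissible gradients $\nabla V$.

By the Hahn-Banach theorem it is enough to show that a two-component
measure $\bl$ on $\Gamma$ vanishes if $\int\nabla V_l\cdot d\bl=0$ for
all $l\ge l_0$. Let $\mathcal G(\br,\br')$ be the average of
$1/|\br-\br'|$ over rotations of $\br'$ about $\bk$, and put
\[
\Phi(\br')=\int_\Gamma\nabla_{\br}\,\mathcal G(\br,\br')\cdot d\bl(\br).
\]
This function is harmonic outside the surface $\Sigma$ obtained by
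rotating $\Gamma$, and it tends to zero at infinity. For small $r'$ we
have $\mathcal G=\sum_l r'^{\,l}P_l(\sin\beta')V_l(\br)$, so $\Phi$ is a
polynomial near the origin. The arcs are simple, disjoint and do not
touch the axis. The complement of $\Sigma$ is therefore connected, and
$\Phi$ equals the same polynomial throughout it. The decay at infinity
forces $\Phi=0$ off $\Sigma$, that is, almost everywhere.

A smooth axisymmetric function $\psi$ of compact support satisfies
$\psi=-(4\pi)^{-1}\int\mathcal G\,\Delta\psi\,d^3r'$. The gradient of
the Newtonian kernel is locally integrable, so Fubini's theorem gives
\[
\int_\Gamma\nabla\psi\cdot d\bl
=-\frac1{4\pi}\int\Phi\,\Delta\psi\,d^3r'=0 .
\]
By smoothing, this also holds for $\psi$ of class $C^1$. Near the arc
$r=r_j(\beta)$ choose
$\psi=\psi_1(\beta)+(r-r_j(\beta))\,\psi_2(\beta)$, and cut it off away
from that arc. On the arc,
$\nabla\psi=\psi_1'\,\nabla\beta+\psi_2\,\nabla(r-r_j)$. The two vectors
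are independent, and $\psi_1'$, $\psi_2$ can approximate any continuous
functions. Hence $\bl=0$, which proves the claim.\\

{\bf The best imitation of frame-dragging}

On each orbit consider the force that would make $\bx_*$ a solution with
$\mu=1$:
\[
\mathbf f_*=\ddot\bx_*-H\bx_*-\bF .
\]
Its $\varphi$ component vanishes by (\ref{torque}), (\ref{q}) and
(\ref{star}). Its other components are even in $t$. Indeed,
$\xi_{*\rho}$ is even, $\xi_{*\varphi}$ is odd, $\xi_{*z}=0$, and
$\dot\varphi=h/\rho^2$ is even. Therefore
\[
\be_\rho\cdot\ddot\bx_*=\ddot\xi_{*\rho}-\dot\varphi^2\xi_{*\rho}
-2\dot\varphi\,\dot\xi_{*\varphi}-\ddot\varphi\,\xi_{*\varphi}
\]
is even. The $\rho$ and $z$ components of $H\bx_*$ are
$U_{\rho\rho}\xi_{*\rho}$ and $U_{z\rho}\xi_{*\rho}$, and those of $\bF$
contain the velocity only through $h/\rho$. Being even and periodic,
$\mathbf f_*$ takes the same value on the ascending and descending
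passages through a point of the arc. It is thus a continuous field on
$\Gamma$, and there are admissible gradients $\bg_i\to\mathbf f_*$,
uniformly on all the arcs at once.

It remains to prevent the small residual force from causing a drift. We
use a standard device for approximating under finitely many linear
constraints \cite{yamabe}. For a continuous field $\bg$ on $\Gamma$,
solve $\ddot\bz-H\bz=\bg$ on each orbit with zero initial data. Let
$\mathcal L\bg\in\mathbb R^{6N}$ list the resulting positions and
velocities after one period. The map $\mathcal L$ is linear and
continuous. Its range has finite dimension, so the dense space of
admissible gradients is mapped onto the whole range. Choose a linear
right inverse $\mathcal R$ with values in that space, and replace
$\bg_i$ by $\bg_i-\mathcal R\mathcal L(\bg_i-\mathbf f_*)$. We still
have $\bg_i\to\mathbf f_*$, and now also
$\mathcal L(\bg_i-\mathbf f_*)=0$.

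The response $\bz_i$ to $\bg_i-\mathbf f_*$ returns to its initial state
after one period. It is therefore periodic, and it tends to zero
uniformly for all time. The sum $\bx_*+\bz_i$ solves (\ref{lin}) with
$\mu=1$ and $\nabla V=\bg_i$. Thus for every $\delta>0$ a single $V$
gives periodic solutions with $\|\bx_j\|\le D_j+\delta$ on all the
orbits.

Multiply these solutions, together with $\mu$ and $V$, by $\pm\mu_0$,
where $\mu_0=\min_j\varepsilon_j/(D_j+\delta)$. Both signs are
compatible with the record $\mathbf y=0$. Any estimate is wrong by at
least $\mu_0$ for one of them. Letting $\delta\to0$, and applying
(\ref{upper}) to the best orbiter, we have proved:\\

\noindent{\bf For frozen orbits with disjoint arcs, for every $l_0$ and
all time spans,}
\begin{equation}
E\ \ge\ \min_j\frac{\varepsilon_j}{D_j},
\label{main}
\end{equation}
{\bf and $E$ tends to this value as the time spans tend to infinity.}\\

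Here $\varepsilon/0$ means infinity. In this limit a fleet does no
better than its best member. The two classical designs that cancel the
even zonals fall outside the hypotheses: a polar orbit \cite{vpe}
reaches the axis, and two satellites with supplementary inclinations
\cite{ciu} share one arc.

\subsection{Uncertainty for the orbit of the Mars Global Surveyor}

Take a circular Keplerian orbit of radius $a$, mean motion $n$ and
inclination $I$, and put
\[
s=\sin I,\qquad \gamma=\cos I,\qquad
\nu=\frac{\kappa}{na^3},\qquad b=a\nu .
\]
In units with $a=n=1$, and with $t=0$ at the northernmost point,
$z=s\cos t$, $\rho^2=1-s^2\cos^2t$ and $q=\nu\rho^2$. We integrate the
cross term of $|\bK[w]|^2$ by parts and use
$\dot\rho^2+h^2/\rho^2=1-s^2\sin^2t$. This gives
\[
\|\bK[w]\|^2=\langle\rho^2\dot w^2+(4-2s^2)w^2\rangle .
\]
By uniqueness $w_*$ is even and has period $\pi$. It is therefore enough
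to use finite sums $w=\sum_{j\ge1}(v_j/j)\cos2jt$ in (\ref{D}). For
these,
\[
\langle wq\rangle=-\frac{\nu s^2}{4}v_1,\qquad
\|\bK[w]\|^2=(2-s^2)\sum_{j\ge1}
\bigl[(1+j^{-2})v_j^2-p\,v_jv_{j+1}\bigr],
\]
where $p=s^2/(2-s^2)$. Let $Q(p)$ be the infimum of the last sum when
$v_1=1$. In ordinary units,
\begin{equation}
D=\frac{b\,s^2}{4\sqrt{(2-s^2)\,Q(p)}} .
\label{Dcirc}
\end{equation}

Replacing $v_j$ by $|v_j|$ shows that $Q$ is nonincreasing. At $p=1$ the
substitution $v_j=j^2u_j$ turns the sum into
$\frac12\sum j^2(j+1)^2(u_j-u_{j+1})^2$, with $\sum(u_j-u_{j+1})=1$.
Since
\begin{equation}
\sum_{j\ge1}\frac1{j^2(j+1)^2}=\frac{\pi^2-9}{3},
\label{sum}
\end{equation}
the Cauchy-Schwarz inequality gives $Q(1)=3/[2(\pi^2-9)]$. This value is
approached by taking the differences proportional to $j^{-2}(j+1)^{-2}$
up to a large cutoff. The same sequences show that $Q(p)\to Q(1)$ as
$p\to1$. Consequently
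\begin{equation}
D\le\sqrt{\frac{\pi^2-9}{24}}\ \frac{2GS}{c^2na^2},
\label{polar}
\end{equation}
with equality in the limit $I\to90^\circ$.

For MGS we use the values collected in \cite{iorio}: $a=3796$ km,
$I=92.86^\circ$ (we round to $\gamma=-0.05$),
$GM=4.2828\times10^{13}$ m$^3$/s$^2$, $S=1.92\times10^{32}$ kg m$^2$/s
and reference radius $R=3396$ km. Then
\[
\nu=5.892\times10^{-12},\qquad b=2.236\times10^{-5}\ {\rm m},\qquad
bn=1.979\times10^{-8}\ {\rm m/s}.
\]
We neglect the eccentricity $e=0.0085$. It affects $D$ only at order
$e^2$, because (\ref{D}) depends smoothly on $e$ and a north-south
reflection reverses its sign.

The trial sequence $v=(1,\,0.5,\,0.3,\,0.15,\,0,\dots)$ gives
$Q(p)<1.745$, while $Q(p)\ge Q(1)>1.7249$. Equation (\ref{Dcirc}) then
gives $0.1885<D/b<0.1897$, so $D=4.2\times10^{-6}$ m. For comparison,
the nodal drift corresponds to 0.62 m per year.

We take $\varepsilon=15$ cm, the orbit error used in \cite{spi}. This is
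the mean radial overlap difference; those in the other two directions
are ten times larger \cite{kono,iorio}. From (\ref{main}):\\

{\bf Least worst-case error, zonal field fitted to the same data:
$3.5\times10^4$ times the Lense-Thirring effect}

\subsection{Uncertainties in a single zonal coefficient}

The approximation argument does not control the degree or the size of
$V$. We now show that for the circular MGS orbit one small coefficient
is enough. Again let $a=n=1$. Take $l$ even, $\mu=1$ and
\begin{equation}
V=\nu AV_l,\qquad A=\frac1{P_l(0)P_l'(\gamma)} .
\end{equation}
This changes the fully normalized coefficient of degree $l$ by
\begin{equation}
\delta\bar C_l=\frac{\nu A}{\sqrt{2l+1}}\Bigl(\frac aR\Bigr)^l .
\label{dC}
\end{equation}
In radial, along-track and normal components,
\begin{align*}
\bF&=\nu\,(\gamma,\ 0,\ 2s\cos t),\\
\nabla V&=\nu A\,\Bigl(-(l+1)P_l(s\cos t),\
\frac{d}{dt}P_l(s\cos t),\ \gamma P_l'(s\cos t)\Bigr).
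\end{align*}
Reversing the sign of $\gamma$ only reverses $A$ and the in-plane
components, so we may take $\gamma>0$. Write
\[
AP_l(s\cos t)=-\frac{f_0}2-\sum_{m=2,4,\dots}f_m\cos mt,\qquad
A\gamma P_l'(s\cos t)=-2s\sum_{m=1,3,\dots}g_m\cos mt .
\]
Apply the Legendre addition theorem to
$P_l(\gamma x+s\sqrt{1-x^2}\cos t)$, and take its value and its
derivative at $x=0$. With $N_m=(l-m)!/(l+m)!$, and with superscripts
denoting derivatives, we find
\begin{align*}
f_m&=-2AN_ms^mP_l^{(m)}(0)\,P_l^{(m)}(\gamma),\\
g_m&=-AN_ms^{m-1}P_l^{(m+1)}(0)\,P_l^{(m)}(\gamma).
\end{align*}
These coefficients are zero for $m>l$. In particular
$f_0=-2P_l(\gamma)/P_l'(\gamma)$. Also $g_1=1$, because
$P_l''(0)=-l(l+1)P_l(0)$. The resonant normal term of $\bF$ is thus
cancelled exactly.

For a displacement $(X,Y,Z)$ the left side of (\ref{lin}) takes Hill's
form, $(\ddot X-2\dot Y-3X,\ \ddot Y+2\dot X,\ \ddot Z+Z)$. Substitution
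shows that a periodic solution is
\[
\bx=\nu\Bigl(X_0+\sum X_m\cos mt,\ \sum Y_m\sin mt,\
\sum Z_m\cos mt\Bigr),
\]
with even $m\ge2$ in the first two sums, odd $m\ge3$ in the third, and
\begin{equation}
\begin{aligned}
X_0&=-\frac{\gamma}{3}-\frac{(l+1)f_0}{6},\qquad&
X_m&=-\frac{(l-1)f_m}{m^2-1},\\
Y_m&=-\frac{f_m+2X_m}{m},&
Z_m&=\frac{2s\,g_m}{m^2-1}.
\end{aligned}
\label{XYZ}
\end{equation}

To bound these amplitudes put $\Lambda_m=l(l+1)-m(m-1)$. The
differentiated Legendre equation is
$(1-x^2)P_l^{(m+1)}-2mxP_l^{(m)}+\Lambda_mP_l^{(m-1)}=0$. Using it at
$x=0$ and $x=\gamma$, with $N_{m-1}=\Lambda_mN_m$, gives
\begin{equation}
\Lambda_{m+1}f_{m+1}=\Lambda_mf_{m-1}+4m\gamma\,g_m\qquad
(m\ \hbox{odd},\ m<l).
\label{rec1}
\end{equation}
Differentiating $P_l(s\cos t)$ with respect to $t$ gives
\begin{equation}
g_{m-1}-g_{m+1}=m\gamma f_m/s^2\qquad(m\ \hbox{even},\ m\ge2).
\label{rec2}
\end{equation}

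Let $x_1$ be the first positive zero of $P_l$. Then $f_0>0$ for
$0<\gamma<x_1$. Suppose that $f_{m-1}>0$ on this whole interval, with
$m<l$ odd. The even polynomial $P_l^{(m-1)}$ has only simple real zeros
$\pm y_i$, and by the hypothesis all $y_i\ge x_1$. Hence
\[
\frac{g_m}{f_{m-1}}=-\frac{P_l^{(m)}(\gamma)}{2P_l^{(m-1)}(\gamma)}
=\sum_i\frac{\gamma}{y_i^2-\gamma^2}>0,
\]
and (\ref{rec1}) gives $f_{m+1}>0$. By induction all the coefficients
with $m\le l$ are positive, and (\ref{rec2}) gives $g_m\le1$. Using
(\ref{sum}) and $\sum_{m=3,5,\dots}(m^2-1)^{-1}=1/4$, we obtain
\begin{equation}
\tfrac12\sum Z_m^2\le\frac{\pi^2-9}{24}<0.0363,\qquad
\tfrac12\sum m^2Z_m^2\le\frac{\pi^2+3}{24}<0.5363 .
\label{Z}
\end{equation}

We apply this with $\gamma=0.05$ to $l=20$ and $l=30$, for which
$x_1=0.0765$ and $0.0515$. The power series of $P_l$ gives
\[
l=20:\ |A|=1.835,\ f_0=0.05911;\qquad
l=30:\ |A|=1.569,\ f_0=0.00295 .
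\]
Putting $g_m=1$ in (\ref{rec1}) and rounding upward at each step gives
the following upper bounds on $10^4f_m$.

\begin{center}
\begin{tabular}{c|rrrrrrrr}
$m$ & 0 & 2 & 4 & 6 & 8 & 10 & 12 & 14\\ \hline
$l=20$ & 592 & 600 & 624 & 666 & 731 & 826 & 966 & 1181\\
$l=30$ & 30 & 33 & 40 & 52 & 69 & 92 & 123 & 163\\[8pt]
$m$ & 16 & 18 & 20 & 22 & 24 & 26 & 28 & 30\\ \hline
$l=20$ & 1545 & 2305 & 5445 & & & & &\\
$l=30$ & 214 & 281 & 370 & 493 & 675 & 975 & 1588 & 4090
\end{tabular}
\end{center}

By (\ref{XYZ}), the in-plane mean square
$X_0^2+\frac12\sum(X_m^2+Y_m^2)$ is below 0.190 for $l=20$ and below
0.0024 for $l=30$. For the inertial velocity the corresponding sum is
$X_0^2+\frac12\sum[(mX_m+Y_m)^2+(X_m+mY_m)^2]$, which is below 0.218 for
$l=30$. Adding (\ref{Z}), and using (\ref{dC}), we have in ordinary
units
\begin{equation}
\begin{aligned}
l=20:&\quad|\delta\bar C_l|<1.57\times10^{-11},&&
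\|\bx\|<0.48\,b<1.08\times10^{-5}\ {\rm m};\\
l=30:&\quad|\delta\bar C_l|<3.35\times10^{-11},&&
\|\bx\|<0.197\,b<4.5\times10^{-6}\ {\rm m},\\
&&&\|\dot\bx\|<0.87\,bn<1.73\times10^{-8}\ {\rm m/s}.
\end{aligned}
\label{twin}
\end{equation}
The harmonic of degree 30 alone comes within 5\% of the optimum $D$.

This answers the argument of \cite{reply} that the errors of the field
are absent from the data. By linearity, the orbit around a relativistic
Mars stays within 4.5 micrometres RMS, for all time, of an orbit around
a Newtonian Mars whose coefficient of degree 30 is lower by
$3.3\times10^{-11}$. A change of the orbit error by this tiny amount
makes the two records identical. Every statistic computed from them,
including the metre-sized overlap differences, is then identical too.\\

{\bf Prior knowledge of the field}

Suppose that independent information confines the coefficient of degree
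$l$ to within $\pm\sigma$ of its reference value, and that all the other
coefficients are known exactly. The two-point argument, applied to the
solution just constructed, gives
\begin{equation}
E\ge\min\Bigl(\frac{\varepsilon}{\|\bx\|},\
\frac{\sigma}{|\delta\bar C_l|}\Bigr).
\label{prior}
\end{equation}
For $l=20$ the first term exceeds $1.3\times10^4$. The Kaula rule
$13\times10^{-5}/l^2$ used for Mars \cite{lemo} gives
$\sigma=3.25\times10^{-7}$, and the second term then exceeds
$2\times10^4$. We obtain:\\

{\bf Worst-case error with one unknown coefficient, kept within the
Kaula rule: more than $1.3\times10^4$ times the Lense-Thirring effect}\\

A tighter independent bound on that coefficient lowers this figure as
prescribed by (\ref{prior}).\\

{\bf Random Doppler noise}

One might hope that the tracking errors average out. Suppose then that
there are no systematic errors. Let each datum be the line-of-sight
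velocity averaged over a count time $\tau$, with independent Gaussian
noise of standard deviation $\sigma_v$. The count intervals are disjoint
and lie within the span $T$.

Restrict the unknowns to the multiples, by $\mu$, of the solution of
degree 30. This can only make estimation easier. The result is a linear
Gaussian model with one parameter. By the Cauchy-Schwarz inequality on
each count interval, its Fisher information satisfies
\begin{equation}
\mathcal I\le\frac{T}{\tau}\,\frac{\|\dot\bx\|^2}{\sigma_v^2}
\end{equation}
for any viewing geometry. In such a model the largest RMS error over
$\mu$ is at least $\mathcal I^{-1/2}$ for every estimator, biased or not
\cite{lc}.

We assume a nominal X-band noise $\sigma_v=0.1$ mm/s at $\tau=10$ s, and
six years of uninterrupted tracking, so that $T/\tau<1.9\times10^7$.
Then (\ref{twin}) gives $\mathcal I<0.57$, and therefore:\\

{\bf RMS error from Doppler noise alone: more than 130\% of the
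Lense-Thirring effect}\\

This bound is proportional to $\sigma_v$. An independent Gaussian
measurement of the coefficient of degree 30, with standard deviation
$\sigma$, adds $(\delta\bar C_l/\sigma)^2$ to $\mathcal I$. Even for
$\sigma=10^{-10}$, with every other coefficient known exactly, the error
exceeds 120\%.

\section{Conclusions}

For a frozen orbit, the signal that survives a fit of the zonal field is
fixed by the oscillation of the axial angular momentum. Its size $D$ is
given by (\ref{D}), and for circular orbits by (\ref{Dcirc}). For MGS,
with systematic orbit errors of 15 cm and no prior bound on the zonal
coefficients, we found:\\

\noindent{\bf Least worst-case error: $3.5\times10^4$ times the
effect}\\

\noindent With a single unknown coefficient, limited by the Kaula rule:\\

\noindent{\bf Worst-case error: more than $1.3\times10^4$ times the
effect}\\

\noindent With six years of nominal Doppler noise and no systematic
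error:\\

\noindent{\bf RMS error: more than 1.3 times the effect}\\

These statements are proved for the linearized motion about a frozen
orbit in an axisymmetric field, and the numbers refer to its circular
limit. We have not bounded the influence of the departures of the flown
orbit from this reference, caused for example by tesseral harmonics and
manoeuvres. Within the model, further unknowns such as tesseral
corrections, radiation pressure or separate initial conditions for each
data arc can only increase the error, so the lower bounds remain valid.

The first figure is more than 700 times the larger estimate of
\cite{spi}, which treated the formal errors of the field as independent
information. It holds for every method of analysis and cannot be raised
for long missions. Even the last figure is far above both the 0.5\% of
\cite{iorio} and the 41\% of \cite{reply}.

\end{document}
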